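# The higher Â-vanishing theorem for foliations, without index theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur and Heitsch proved that the Â-class of a spin foliation, integrated along the leaves and paired with a closed holonomy invariant current, obstructs leaf-preserving actions of compact connected Lie groups. We give a short proof that uses only equivariant differential forms. It yields more: in the presence of such an action, the Â-class has a representative whose integrand along the leaves is zero at every point.

## 1. Introduction

Let $F$ be a smooth oriented foliation of dimension $p$ on a closed connected manifold $V$. Haefliger's integration along the leaves, $\int_F$, cuts up a form by a partition of unity and integrates each piece over the plaques of a foliation chart. It commutes with $d$ and maps $H^*(V;\mathbb R)$ to the Haefliger cohomology of $F$ [Ha]. Closed holonomy invariant currents give linear functionals on the latter.

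The higher rigidity theorem of Benameur and Heitsch [BH24, Theorem 4.1] is the following.

**Theorem A.** *Suppose that $TF$ is spin and of even rank, and that $\langle C,\int_F\hat A(TF)\rangle\neq0$ for some closed holonomy invariant current $C$. Then no compact connected Lie group acts nontrivially on $V$ by isometries preserving each leaf and the spin structure.*

Connectedness of $V$ is implicit in [BH24]. It is needed even when $TF=TV$, as $K3\sqcup S^4$ shows.

Call a form $\omega$ on $V$ **$F$-trivial** if $\iota_{v_1}\cdots\iota_{v_p}\omega=0$ whenever $v_1,\dots,v_p$ is a basis of some $T_xF$. We prove:

**Theorem B.** *Suppose that $TF$ is spin, and that a compact connected Lie group acts smoothly and nontrivially on $V$, mapping each leaf to itself. Then $\hat A(TF)\in H^*(V;\mathbb R)$ is represented by a closed $F$-trivial form.*

An $F$-trivial form has zero integrand on every plaque. So Theorem B gives $\int_F\hat A(TF)=0$, and Theorem A follows. The vanishing holds even in unreduced Haefliger cohomology, where the holonomy relations are not replaced by their closure.

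### Previous results

The case $TF=TV$ is the theorem of Atiyah and Hirzebruch [AH]. Heitsch and Lazarov [HL] treated invariant transverse measures. Liu, Ma and Zhang proved versions for fibre bundles [LMZ1] and for characteristic numbers of foliated manifolds [LMZ2]. Benameur [B00] stated a rigidity criterion as a corollary of a cyclic Lefschetz formula. All of this work uses index theory.

The only approach to the full Theorem A that I know of is the one in [BH24]. It rests on:

- the Lefschetz theorem in the equivariant $K$-theory of the foliation $C^*$-algebra [B97];
- the higher index theorem in Haefliger cohomology [BH04];
- the higher Lefschetz formula, obtained through equivariant cyclic cohomology [BH10];
- the continuity of higher Lefschetz numbers [BH24, Proposition 4.2].

These tools show that a certain rational function, built from fixed point data, has no poles and takes the value $\langle C,\int_F\hat A(TF)\rangle$ at $1$.

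### What is new

We obtain both facts from two short lemmas, proved below. None of the four tools is used, nor is the classical index theorem or the Atiyah–Hirzebruch theorem. The background needed is the Cartan model with its characteristic classes and Thom forms.

Several of the ideas are known for manifolds.

- The final rational function argument is that of [AH].
- Lemma 1 follows the standard proofs of the localization formula [BV, AB].
- Lemma 2 is a version of the transfer argument of Bott and Taubes [BT], which removes poles by passing to the fixed sets of finite subgroups. Index-free rigidity proofs of this kind were given for elliptic genera by Krichever [K] and Rosu [R]; Rosu also treats fibre bundles.
- The orientation of a fixed set by a spin lift is standard; see [BGV, Chapter 6].

The new points are Theorem B and the observation that this method works for an arbitrary foliation if one calculates modulo $F$-trivial forms. In a tubular neighbourhood of the fixed set whose fibres lie in leaves, the equivariant Thom form agrees with the ordinary one modulo such forms. As a result we never restrict a current to a submanifold, and holonomy plays no role. The equivariant parameter is formal, so no estimates are needed.

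An appendix, independent of the main proof, treats the separate integrality result of [BH24].

## 2. Setup

Write $E=TF$ and $\nu=TV/E$.

**The action.** A compact connected Lie group is generated by its circle subgroups, so we may assume that the group is $S^1=\mathbb R/2\pi\mathbb Z$. Denote the action by $\phi_t$ and choose an invariant metric.

A leaf meets a foliation chart in countably many plaques. Hence the transverse coordinates are locally constant along orbits. It follows that the orbits are tangent to $E$, that the action preserves $E$, and that it is trivial on $\nu$ over the fixed set $B$.

The set $B$ is a closed submanifold, possibly empty. Its components have positive codimension, because $V$ is connected and the action is nontrivial. Its normal bundle $W$ is the sum of the nontrivial weight spaces in $TV|_B$, so it maps to zero in $\nu$. Thus
$$E|_B=E_0\oplus W,$$
with trivial action on $E_0$. Give $W$ the complex structure for which all its weights $m_j$ are positive. Let $x_j$ be the corresponding formal Chern roots of the weight bundles. Formulas on fixed sets are to be read one component at a time.

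**Equivariant forms.** We use the following textbook facts [AB; GS, Chapters 8 and 10]. Let $Y$ be a closed $S^1$-manifold with generating vector field $X$. Its completed equivariant cohomology $H_{S^1}(Y)$ is the cohomology of
$$\Omega(Y)^{S^1}[[s]],\qquad D=d-s\,\iota_X .$$

1. Equivariant bundles have equivariant Chern, Pontryagin and Euler classes. These obey the usual rules and reduce to the ordinary classes at $s=0$. We rescale $X$ so that $s$ is the first Chern class of the representation of weight one. Then $H_{S^1}(B)=H^*(B)[[s]]$, and the equivariant Chern roots and Euler class of $W$ are
$$u_j=x_j+m_js,\qquad e(W)=\prod_j u_j .$$

2. An oriented equivariant bundle $N$ of rank $r$ has a $D$-closed Thom form
$$\tau=\tau_0+s\tau_1+s^2\tau_2+\cdots,\qquad \deg\tau_k=r-2k,$$
supported in an arbitrarily small disc bundle. Its restriction to the zero section represents $e(N)$. In rank zero, an orientation is a sign and $\tau$ is that sign.

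If $N$ is the normal bundle of a closed invariant submanifold $i:M\hookrightarrow V$, pulling back to a tubular neighbourhood and multiplying by $\tau$ defines a map
$$i_*:H_{S^1}(M)\to H_{S^1}(V),\qquad (i_*c)|_M=c\;e(N).$$

**Reformulation.** Put
$$\sigma(u)=\frac1{2\sin(u/2)},$$
and let $a$ be the multiplicative Pontryagin class defined by the even power series $u\sigma(u)$. In degree $4k$ we have $a=(-1)^k\hat A$. The $F$-trivial forms make up a graded subspace, so it suffices to prove Theorem B for $a(E)$.

Fix any linear map $I:\Omega(V)\to\mathbb R$ that vanishes on exact forms and on $F$-trivial forms. By linear algebra, it suffices to show that
$$I(a(E))=0. \tag{1}$$
For Theorem A alone, one can take $I=C\circ\int_F$, with $C$ homogeneous.

We extend linear maps coefficientwise to formal Laurent series in $s$. Since $X$ is tangent to $E$, every form $\iota_X\omega$ is $F$-trivial. Hence $I\circ D=0$, and $I$ induces a map $H_{S^1}(V)\to\mathbb R[[s]]$.

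## 3. Proof of Theorem B

**Lemma 1.** *There is a linear map $J:H^*(B)\to\mathbb R$, independent of $s$, such that for all $\alpha\in H_{S^1}(V)$,*
$$I(\alpha)=J\left(\frac{\alpha|_B}{e(W)}\right)\quad\text{in }\mathbb R((s)).$$

*Proof.* Since $W\subset E$, we can apply to $W$ the exponential maps of the leaves. The resulting map $W\to V$ is smooth and equivariant. Along the zero section its derivative is the isomorphism $TB\oplus W\to TV|_B$. It therefore gives an invariant tubular neighbourhood $\pi:U\to B$ whose fibres lie in leaves.

Let $\tau$ be a Thom form of $W$ with compact support in $U$, and let $r$ be the real rank of $W$. For $\beta\in\Omega(B)$ set
$$J(\beta)=I(\pi^*\beta\wedge\tau_0).$$
Since $d\tau_0=0$, this vanishes on exact forms.

At any point of $U$, choose a basis of $E$ whose first $r$ vectors are tangent to the fibre of $\pi$. Each of these $r$ vectors annihilates $\pi^*\beta$. Contraction with all of them annihilates $\tau_k$ for $k>0$, because $\deg\tau_k<r$. So $\pi^*\beta\wedge\tau_k$ is $F$-trivial for $k>0$, and
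$$I(\pi^*\beta\wedge\tau)=J(\beta). \tag{2}$$

Now let $\alpha$ be a $D$-closed form. The closed form $\tau|_B$ is invertible in $\Omega(B)((s))$, since its part of form degree zero is $\prod_j m_js$. Put
$$\beta=\alpha|_B\wedge(\tau|_B)^{-1},\qquad \gamma=\alpha-\pi^*\beta\wedge\tau .$$
Then $D\gamma=0$ and $\gamma|_B=0$. By (2), it remains to show that $\gamma$ is $D$-exact once $s$ is inverted.

The radial contraction of $U$ onto $B$ is equivariant, so its de Rham homotopy operator $K$ preserves invariant forms and anticommutes with $\iota_X$. Hence $\gamma=DK\gamma$ on $U$. Choose an invariant function $\chi$ with compact support in $U$, equal to $1$ near $B$. Then $\gamma'=\gamma-D(\chi K\gamma)$ is $D$-closed and vanishes near $B$.

On $V\setminus B$, let $\lambda=\langle X,\cdot\rangle/|X|^2$. The form $D\lambda=d\lambda-s$ is invertible, and
$$\gamma'=D\big(\lambda\wedge(D\lambda)^{-1}\wedge\gamma'\big),$$
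where the form in parentheses extends by zero across $B$. ∎

The next lemma is the only place where the spin structure is used.

**Lemma 2.** *For every $\theta\in\mathbb R$ there is a class $\alpha_\theta\in H_{S^1}(V)$ such that*
$$\alpha_\theta|_B=a(E_0)\prod_j u_j\,\sigma(u_j+m_j\theta). \tag{3}$$
*For $\theta=0$ one can take the equivariant class $a(E)$.*

*Proof.* The last assertion follows from $E|_B=E_0\oplus W$. For general $\theta$, put $g=\phi_\theta$ and $\theta_j=m_j\theta$.

*The submanifold.* Since $g$ lies in a compact group, its eigenvalues on $TV$ and on $\nu$ are locally constant over its fixed set $V^g$. Let $i:M\hookrightarrow V$ be the union of those components of $V^g$ over which $g$ acts trivially on $\nu$. This is a closed invariant submanifold containing $B$. Its normal bundle $N=(1-g)TV|_M$ lies in $E$, so
$$E|_M=E^g\oplus N,\qquad N=\bigoplus_{0<b\le\pi}N(b).$$
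Here $g$ is the identity on $E^g$ and has eigenvalues $e^{\pm \sqrt{-1}\,b}$ on $N(b)$. For $b<\pi$, give $N(b)$ the complex structure in which $g=e^{\sqrt{-1}\,b}$. The bundle $N(\pi)$ has even rank, since $g$ preserves the orientation of $E$.

*The orientation.* The flow $\phi_t$, $t\in\mathbb R$, acts on the oriented orthonormal frames of $E$. It lifts uniquely to a flow on their spin double cover. For $x\in M$, the lift at time $\theta$ is an element $\tilde g_x\in\mathrm{Spin}(E_x)$ that covers $g$ and depends continuously on $x$.

Use the Clifford relation $v^2=-|v|^2$. For a suitable orthonormal basis $e_1,\dots,e_{2n}$ of $N_x$,
$$\tilde g_x=\pm\prod_{l=1}^n\Big(\cos\frac{b_l}2+\sin\frac{b_l}2\;e_{2l-1}e_{2l}\Big),\qquad 0<b_l\le\pi .$$
Under the canonical linear isomorphism $\mathrm{Cl}(E_x)\cong\Lambda E_x$, the part of $\tilde g_x$ of degree $2n$ is therefore a nonzero element of $\Lambda^{2n}N_x$. We orient $N$ by it.

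*The class.* Define
$$\alpha_\theta=i_*\Big(a(E^g)\prod_{0<b\le\pi}\ \prod_{u}\sigma(u+b)\Big),$$
with all characteristic classes equivariant. For $b<\pi$, the variable $u$ runs over the Chern roots of $N(b)$. For $b=\pi$, it runs over one root from each pair $\pm u$ of Pontryagin roots of $N(\pi)$. This makes sense because $\sigma(u+b)$ is a power series in $u$, and $\sigma(u+\pi)$ is even.

*Its restriction to $B$.* Set
$$\varepsilon_j=\begin{cases}\cos(\theta_j/2),&\theta_j\in2\pi\mathbb Z,\\ \operatorname{sign}\sin(\theta_j/2),&\theta_j\notin2\pi\mathbb Z.\end{cases}$$
Thus $\varepsilon_j=\pm1$. The roots $u_j$ of the first kind belong to $E^g|_B$, and those of the second kind belong to $N|_B$.

At $x\in B$, choose a unitary basis of weight vectors $w_j\in W_x$, and put $w_j'=\sqrt{-1}\,w_j$. Then
$$\tilde g_x=\prod_j\Big(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\;w_jw_j'\Big).$$
Indeed, both sides cover the same rotation, are continuous in $\theta$, and equal $1$ at $\theta=0$. So our orientation of $N|_B$ is $\prod_j\varepsilon_j$ times its orientation as a complex subbundle of $W$. That is,
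$$e(N)|_B=\Big(\prod_j\varepsilon_j\Big)\prod_{\theta_j\notin2\pi\mathbb Z}u_j. \tag{4}$$

The class $\alpha_\theta|_B$ is the product of (4), of $a(E_0)$, and of one further factor for each $j$.

- If $\theta_j\in2\pi\mathbb Z$, the factor comes from $a(E^g)$. It is $u_j\sigma(u_j)=\varepsilon_j\,u_j\,\sigma(u_j+\theta_j)$.
- If $\theta_j\equiv\pm b\pmod{2\pi}$ with $0<b\le\pi$, the factor is $\sigma(\pm u_j+b)=\varepsilon_j\,\sigma(u_j+\theta_j)$. The two sides agree up to sign, and both are positive at $u_j=0$.

Each $\varepsilon_j$ occurs twice in the product, and (3) follows. ∎

**End of the proof.** Extend $J$ complex-linearly, and define a meromorphic function of $t\in\mathbb C$ by
$$f(t)=J\Big(a(E_0)\prod_j\sigma(x_j+m_jt)\Big).$$
The product is expanded by Taylor's formula in the nilpotent roots $x_j$. It is symmetric in the roots of each weight bundle, so it lies in $H^*(B;\mathbb C)$. If $B$ is empty, then $f=0$.

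The function $f$ is a finite linear combination, with constant coefficients, of products $\prod_j\sigma^{(k_j)}(m_jt)$. None of these products is empty, since $W\ne0$ over each component of $B$.

Put $z=e^{\sqrt{-1}\,t/2}$. Then $\sigma(t)=\sqrt{-1}/(z-z^{-1})$ is a rational function of $z$ that vanishes at $0$ and $\infty$ and has poles only on $|z|=1$. These properties are preserved by $d/dt$, by the substitutions $t\mapsto m_jt$, and by nonempty products. So $f$ has them too.

For real $\theta$, Lemmas 1 and 2 compute the Laurent expansion of $f$ at $\theta$:
$$f(\theta+s)=J\Big(a(E_0)\prod_j\sigma(u_j+m_j\theta)\Big)=J\left(\frac{\alpha_\theta|_B}{e(W)}\right)=I(\alpha_\theta)\in\mathbb R[[s]].$$
There are no negative powers of $s$, so $f$ has no pole on $|z|=1$ either. A rational function that has no poles and vanishes at infinity is zero. Hence $f=0$.

Taking $\theta=0$ gives $I(\alpha_0)=0$, and the constant term of this identity is (1). This proves Theorem B, and with it Theorem A. ∎

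## Appendix. Integrality

Section 5 of [BH24] proves an integrality result for Riemannian foliations by means of spectral triples. It ends with a heuristic explanation for the case where the fixed set is a strict transversal. That idea gives a complete proof for every transverse fixed set. Unlike the proof above, it uses the classical equivariant index theorem.

Let $h$ be an isometry of $V$ preserving $TF$, and let $H$ be the compact group it generates. Assume that $V^h$ is transverse to $F$, with induced foliation $F^h$ and normal bundle $N^h$. Put
$$\Delta=\operatorname{ch}\lambda_{-1}(N^h\otimes\mathbb C)(h).$$

The Atiyah–Segal–Singer formula [AS, §3] says that for $v\in K_H(TV)$, the virtual character $\operatorname{ind}(v)\in R(H)$ satisfies
$$\operatorname{ind}(v)(h)=\int_{TV^h}\operatorname{ch}(v|_{TV^h})(h)\;\Delta^{-1}\operatorname{Td}(TV^h\otimes\mathbb C). \tag{5}$$
We use the symplectic orientation convention that makes (5) free of signs.

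**Proposition.** *Suppose that $\nu$ has even rank and an $H$-equivariant spin structure, with spinor bundle $S$. Let $\hat E$ be an equivariant complex bundle on $V$. Suppose that $h$ acts trivially on $S$ and $\hat E$ over $V^h$. Then for every leafwise symbol class $\xi\in K_H(TF)$,*
$$\int_{TF^h}\operatorname{ch}(\xi|_{TF^h})(h)\;\Delta^{-1}\operatorname{Td}(TF^h\otimes\mathbb C)\,\hat A(\nu)\operatorname{ch}(\hat E)\ \in\ \{\chi(h):\chi\in R(H)\}.$$
*Here the total space of $TF^h$ is oriented by the same convention along the leaves, and by $\nu$ transversally.*

*Proof.* Let $\eta\in K_H(\nu)$ be the spinor Thom class. Apply (5) to
$$v=\xi\cdot\eta\cdot[\hat E]\in K_H(TF\oplus\nu)=K_H(TV).$$
By transversality, $TV^h=TF^h\oplus\nu|_{V^h}$. Over $V^h$ the action on $\eta$ and $\hat E$ is trivial. The integral of $\operatorname{ch}\eta$ over the fibres of $\nu$ is $\pm\hat A(\nu)^{-1}$, with a sign depending only on the rank of $\nu$. Also $\operatorname{Td}(\nu\otimes\mathbb C)=\hat A(\nu)^2$. Integrating first over the fibres of $\nu$, we find that the stated number is $\pm\operatorname{ind}(v)(h)$. ∎

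The hypotheses hold in the setting of [BH24]. There $h$ acts on $S$ and $\hat E$ by holonomy. This holonomy is trivial at each point of $V^h$, because $h$ fixes a local transversal through that point.

Benameur and Heitsch also express the same number as a pairing with the Connes–Moscovici residue cocycle. That identification rests on their earlier non-equivariant index formulas and is not reproved here.
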